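\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\avg}{\mathrm{avg}}\newcommand{\RC}{\mathrm{RC}}\newcommand{\MC}{\mathrm{MC}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Log-Volume of Optimal Codes for Memoryless Channels,\\ Beyond the Meta-Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

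\begin{abstract}
Moulin bounded the constant term in the expansion of the optimal log-volume $\log M^*(n,\epsilon)$ of a discrete memoryless channel to within a gap of one nat or more. We improve both of his bounds. Under regularity conditions, the best possible meta-converse has an explicit constant term $A_\epsilon$. Random coding attains $A_\epsilon-\gamma$, where $\gamma$ is Euler's constant, even under the maximum error criterion. The main result is a new converse, valid for input and output alphabets of any size and for lattice channels such as the binary symmetric channel (BSC). It shows that the meta-converse always overestimates $\log M^*$ by a positive constant. It also shows that no code beats random coding by more than $Kd\log^2(1/d)$ nats, where $K$ is an absolute constant and $d\ll1$ is the projective distance between two columns of the channel matrix. The gap therefore tends to zero for very noisy channels and for channels with many distinct outputs. The proof views the codeword likelihoods as a reversible particle system.
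\end{abstract}

\section{Introduction}

Let $M^*_\avg(n,\epsilon)$ and $M^*_{\max}(n,\epsilon)$ be the largest volumes of length-$n$ codes with average and maximum error probability at most $\epsilon$. Strassen \cite{Strassen} found the first two terms of their logarithms. For nonsingular channels, the third term of $\log M^*_\avg$ is $\frac12\log n$ \cite{PolyThesis,TT}. Write $C$ for the capacity, $V$ for the dispersion and $\Phi$ for the normal distribution function, and put
\[
t=\Phi^{-1}(1-\epsilon),\qquad \zeta_n=nC-\sqrt{nV}\,t+\tfrac12\log n .
\]
Moulin \cite{Moulin} gave explicit constants such that
\begin{equation}\label{eq:moulin}
\underline A_\epsilon+o(1)\le \log M^*_\avg(n,\epsilon)-\zeta_n\le\overline A_\epsilon+o(1).
\end{equation}
The gap is one nat for weakly symmetric channels and may grow like $t^2$ otherwise. His upper bound evaluates the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV} at a product output distribution.

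Yavas, Kostina and Effros \cite{YKE} corrected the sign of the skewness term in \eqref{eq:moulin} and extended the $t^2$ terms to moderate deviations. We use the corrected constants throughout. Khanian {\em et al.} \cite{KHLSS} obtained the term $\frac12\log n$ under maximum error, with an $O(1)$ remainder. For the Gaussian channel, Taricco \cite{Taricco} reduced the gap to Euler's constant $\gamma\approx0.577$. He also reports a draft that lowers the cone-packing bound for equal-energy codes by $0.0529$ nats. Exact asymptotics of random coding were studied by Honda \cite{Honda}.

Under the assumptions of Sec.~\ref{sec:assume} we prove
\begin{equation}\label{eq:main}
A_\epsilon-\gamma+o(1)\le\log M^*_{\max}-\zeta_n\le\log M^*_\avg-\zeta_n
\le A_\epsilon-\max\{\kappa,\gamma-\psi\}+o(1).
\end{equation}
Here $A_\epsilon\le\overline A_\epsilon$ is explicit, $A_\epsilon-\gamma\ge\underline A_\epsilon+1-\gamma$, the constant $\kappa>0$ depends only on the channel, and $\psi=Kd\log^2(1/d)$ for small $d$. The number $A_\epsilon$ is the exact constant term of the minimax meta-converse. Hence no choice of auxiliary distribution in that bound can give the right side of \eqref{eq:main}.

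The converse starts from the observation that exchanging two symbols of a uniformly arranged output sequence does not change its law. Under such exchanges the loglikelihoods of the best codewords move as a reversible particle system. A counting argument shows that no two particles have negatively correlated moves, a discrete relative of Talagrand's positivity principle \cite{Talagrand}. We then use Stein's exchangeable pairs \cite{Stein} to carry out a comparison of Slepian's type \cite{Slepian} with a Poisson process, which is what a random code produces. The link between stationarity and Poisson statistics comes from \cite{Liggett,RA,AA}. Mulgund \cite{Mulgund} proved a related comparison for Gaussian maxima.

We do not determine the constant term exactly for a fixed channel. We conjecture that it equals $A_\epsilon-\gamma$. Also, unlike \cite{Moulin}, we assume that the capacity-achieving input distribution is unique.

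Sec.~\ref{sec:prelim} sets up notation and Sec.~\ref{sec:main} states the results. Sec.~\ref{sec:asym} contains central limit asymptotics and Sec.~\ref{sec:particles} the particle inequalities. Secs.~\ref{sec:ach} and \ref{sec:conv} prove achievability and the converse. Sec.~\ref{sec:end} concludes, and four proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The channel $W$ has finite alphabets $\cX,\cY$, and every output is reachable. Logarithms are natural, $\phi=\Phi'$, and $\epsilon\in(0,1)$ is fixed. As in \cite{Moulin}, decoders may be randomized. The letters $K$ and $c$ denote positive constants, independent of $n$, that may change from line to line.

Let $P$ and $Q$ be capacity-achieving input and output distributions, and set
\[
\ell(x,y)=\log\frac{W(y|x)}{Q(y)},\qquad \cX^*=\{x: D(W_x\|Q)=C\}.
\]
Under $P\times W$, the variable $\ell$ has mean $C$, variance $V$ and third central moment $T$. Let $V_x$ be its variance given $X=x$.

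\subsection{Two Benchmarks}

For a distribution $P_\bX$ on $\cX^n$ and a real $M>0$, define
\begin{equation}\label{eq:s}
\lambda_\by(u)=M P_\bX\{\log W^n(\by|\bX)>u\},\qquad
s_\Psi(P_\bX,M)=\frac1M\sum_\by\int_{\mathbb R} e^u\,\Psi(\lambda_\by(u))\,du .
\end{equation}
We use the two concave functions
\[
\Psi_\MC(\lambda)=\min\{1,\lambda\},\qquad \Psi_\RC(\lambda)=1-e^{-\lambda}.
\]
In both cases $s_\Psi$ is nonincreasing in $M$. Let $M_\Psi$, also written $M_\MC$ or $M_\RC$, be the largest $M$ with $\max_{P_\bX}s_\Psi\ge1-\epsilon$.

If $N_\by(u)$ codewords have loglikelihood above $u$, maximum-likelihood (ML) decoding succeeds with probability
\begin{equation}\label{eq:Pc}
P_c=\frac1M\sum_\by\int e^u\,\one\{N_\by(u)\ge1\}\,du .
\end{equation}
The bound $\one\{N\ge1\}\le\min\{1,N\}$ gives $M^*_\avg\le M_\MC$. This is the linear-programming form of the minimax meta-converse \cite{Matthews,BF}. For independent codewords drawn from $P_\bX$, the indicator has mean $1-(1-\lambda/M)^M\ge1-e^{-\lambda}$. Hence $M^*_\avg\ge\lfloor M_\RC\rfloor$.

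We write $\Psi_z(\lambda)=\Psi(z\lambda)/z$. Replacing $\Psi$ by $\Psi_z$ in \eqref{eq:s} gives $s_\Psi(P_\bX,zM)$. The right derivative of $\Psi$ is
\[
\Psi'(\lambda)=\Pr\{U_\Psi<-\log\lambda\},
\]
where $U_\MC=0$ and $U_\RC$ is a standard Gumbel variable, of mean $\gamma$. Finally, let $\Pi(\bx,\by)=P_\bX\{W^n(\by|\bX)\ge W^n(\by|\bx)\}$. Summation by parts in \eqref{eq:s} and concavity give
\begin{equation}\label{eq:slower}
s_\Psi(P_\bX,M)\ge\E_{P_\bX\times W^n}\Psi'(M\Pi(\bX,\bY)).
\end{equation}

\section{Main Result}\label{sec:main}

\subsection{Assumptions}\label{sec:assume}

\begin{description}
\item[(B1)] The rows $W_x$, $x\in\cX^*$, are linearly independent, $P$ is positive on $\cX^*$, and $V>0$.
\item[(B2)] There are outputs $y_0,y_1$ whose columns have the same support $\mathcal B$ within $\cX^*$, and $D(x)=\log[W(y_1|x)/W(y_0|x)]$ is not constant on $\mathcal B$.
\item[(B3)] Over pairs in the support of $P\times W$, the differences $\ell(x,y)-\ell(x,y')$ generate a dense subgroup of $\mathbb R$, and so do the differences $\ell(x,y)-\ell(x',y)$.
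\end{description}
Under (B2) we put
\[
d=\max_{\mathcal B}D-\min_{\mathcal B}D .
\]
Any admissible pair may be used. Every channel with positive entries and $C>0$ satisfies (B2). The nonlattice condition (B3) is needed only to evaluate the benchmarks.

Since $C-I(P';W)=D(P'W\|Q)+\sum_xP'(x)[C-D(W_x\|Q)]$, assumption (B1) implies that $P$ is unique and
\begin{equation}\label{eq:growth}
C-I(P';W)\ge c\,\|P'W-Q\|^2+c\,P'(\cX\setminus\cX^*)\ge c'\|P'-P\|^2 .
\end{equation}

\subsection{Main Result}

\begin{theorem}[Converse]\label{thm:conv}
Assume (B1) and (B2).

(i) There is $\kappa>0$, depending only on $W$, such that for all large $n$
\[
\log M^*_\avg(n,\epsilon)\le\log M_\MC(n,\epsilon)-\kappa .
\]

(ii) There are absolute constants $K,d_0>0$ such that, if $d\le d_0$, then for all large $n$
\[
\log M^*_\avg(n,\epsilon)\le\log M_\RC(n,\epsilon)+\psi,\qquad \psi=Kd\log^2(1/d).
\]
\end{theorem}

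For $d>d_0$ we set $\psi=\infty$.

To define $A_\epsilon$, let $\cH$ be the space of functions on $\cY$ with zero $Q$-mean, with inner product $\langle f,f'\rangle=\E_Q[ff']$. Let $\cR\subseteq\cH$ be the span of the functions $W_x/Q-1$, $x\in\cX^*$. Decompose
\[
\xi(y)=\frac{\E[\ell(X,Y)|Y=y]-C}{\sqrt V}
\]
as $\xi=\xi_1+\xi_2$ with $\xi_1\in\cR$ and $\xi_2\perp\cR$, and put $\rho_i=|\xi_i|^2$. Then $\rho=\rho_1+\rho_2$ is the correlation coefficient of \cite{Moulin}, and (B3) implies $\rho<1$. By (B1) there is a unique $g\in\cR$ with
\[
\E_{W_x}[g]=-\frac{t\,(V_x-V)}{2\sqrt V},\qquad x\in\cX^*.
\]
Define
\begin{align}
\Gamma&=\frac12\Big[t^2\rho_2-\rho_2-\log(1-\rho_2)+\frac{\rho_1\rho_2}{1-\rho_2}\Big]\ \ge0,\nonumber\\
B&=\tfrac12|g|^2+t\langle g,\xi\rangle-\Gamma,\nonumber\\
A_\epsilon&=\tfrac12\log(2\pi V)+\frac{t^2}2+\frac{T}{6V}(t^2-1)+B .\label{eq:A}
\end{align}

\begin{theorem}[Benchmarks and achievability]\label{thm:bench}
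Assume (B1) and (B3). Then
\[
\log M_\MC=\zeta_n+A_\epsilon+o(1),\qquad \log M_\RC=\zeta_n+A_\epsilon-\gamma+o(1),
\]
and $\log M^*_{\max}\ge\zeta_n+A_\epsilon-\gamma+o(1)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Under (B1), (B2) and (B3), the bounds \eqref{eq:main} hold. Their gap is $\min\{\gamma-\kappa,\psi\}$ for every $\epsilon$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from the two preceding theorems.

We now compare with \eqref{eq:moulin}. Moulin's terms $t^2A_{\rm ns}/8$ and $t^2\breve A_{\rm ns}/8$ equal $|g+t\xi_1|^2/2$ and $t^2\rho_1/2$. Therefore $A_\epsilon=\overline A_\epsilon-\Gamma$, and
\[
A_\epsilon-\gamma-\underline A_\epsilon=1-\gamma+\frac{t^2\rho(1-\rho)}{2(1+\rho)}
+\frac12\Big[\rho_2+\log\frac{1-\rho_2}{1-\rho^2}-\frac{\rho_1\rho_2}{1-\rho_2}\Big].
\]
The bracket is nonnegative at $\rho_1=0$ and increases with $\rho_1$. Since the new gap does not depend on $\epsilon$, the coefficient of $t^2$ in \eqref{eq:A} is the channel skewness of \cite{YKE}.

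\subsection{Symmetric Channels}

Consider modulo-additive noise with an invertible, positive transition matrix and nonlattice $\ell$. Then $g=\xi=0$ and $A_\epsilon=\overline A_\epsilon$. The gap of one nat in \cite{Moulin} becomes $\min\{\gamma-\kappa,\psi\}$, which tends to zero as the noise approaches the uniform distribution.

\subsection{Channels With Many Outputs}

Let $k=|\cX^*|$. Suppose that on $\cX^*$ the matrix has $J\ge2$ pairwise nonproportional columns, all with $W(y|x)\le e^bW(y|x')$. Their loglikelihood-ratio vectors lie in $[-b,b]^{k-1}$. By the pigeonhole principle, some pair has
\[
d\le\frac{4b}{J^{1/(k-1)}-1}.
\]
So for fixed $k$ and $b$, the gap tends to zero as $J\to\infty$, uniformly over all such channels satisfying (B1).

\subsection{Binary Symmetric Channel}

The BSC with crossover probability $p\in(0,\frac12)$ satisfies (B1) and (B2) with $d=2\log\frac{1-p}p$. By concavity and symmetry, the uniform $P_\bX$ maximizes \eqref{eq:s}. Thus $M_\MC$ is the sphere-packing bound, and $M_\RC$ is determined by
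\[
\frac{2^n}M\sum_{k=0}^n(w_k-w_{k+1})\Big(1-\exp\Big\{-M2^{-n}\sum_{j\le k}\binom nj\Big\}\Big)=1-\epsilon,
\]
where $w_k=p^k(1-p)^{n-k}$ for $k\le n$ and $w_{n+1}=0$.

\begin{theorem}\label{thm:bsc}
For the BSC,
\[
\log M_\RC-o(1)\le\log M^*_{\max}\le\log M^*_\avg\le\min\{\log M_\MC-\kappa,\ \log M_\RC+\psi\}+o(1).
\]
\end{theorem}

As $p\to\frac12$ this gap tends to zero, whereas the gap in \cite{Moulin} tends to one nat.

\section{Refined Asymptotics}\label{sec:asym}

This section assumes (B1) and (B3). Put
\[
a_n=nC-\sqrt{nV}\,t+\frac T{6V}(t^2-1),\qquad \omega_n=\frac{\phi(t)}{\sqrt{nV}},
\]
so that $a_n-\log\omega_n+B=\zeta_n+A_\epsilon$. For sequences $\bx,\by$ with types $\hat P,\hat Q$, write
\[
S=\sum_j\ell(x_j,y_j),\qquad Z=\sqrt n\,(\hat Q/Q-1),\qquad \eta(\bx)=\sqrt n\,(\hat PW/Q-1).
\]
Under $Q^n$, the law of $Z$ converges to the standard normal law on $\cH$, whose density we denote by $q$.

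Let $k(\bx)$ count the letters of $\bx$ outside $\cX^*$. Call $\bx$ {\em $R$-central} if $|\eta(\bx)|\le R$ and $k(\bx)\le R$. For $\eta\in\cR$ let
\[
\cN_\eta=\cN(\eta-t\xi,\ I-\Sigma-\xi\xi^\top),
\]
where $\Sigma$ is the covariance of $W_X/Q$ under $P$. The range of $\Sigma$ is $\cR$.

\begin{lemma}\label{lem:edge}
Let $\varphi$ be continuous on $\cH$ with at most quadratic growth, and let $U$ be an integrable variable independent of $\bY$. Uniformly over $R$-central $\bx$,
\[
\Pr\{S-\varphi(Z)-U\le a_n\,|\,\bx\}\ge\epsilon+\omega_n\big[\E_{\cN_\eta}\varphi+\E U-\langle\eta,g\rangle+o(1)\big],
\]
where $\eta$ is the projection of $\eta(\bx)$ onto $\cR$. Equality holds if $k(\bx)=0$.
\end{lemma}

The proof is in Appendix~\ref{app:edge}. The next lemma supplies a function $\varphi$ for which the bracket does not depend on $\eta$.

\begin{lemma}\label{lem:equal}
Let $f$ be the density of
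$\cN\big(g-t\xi_2,\ I-\xi\xi^\top+\xi_1\xi_1^\top/(1-\rho_2)\big)$,
and let $\varphi^*=\log(f/q)$. Then $\E_{\cN_\eta}\varphi^*-\langle\eta,g\rangle=-B$ for all $\eta\in\cR$.
\end{lemma}

{\em Proof.} Write $z=z_1+z_2$ along $\cR\oplus\cR^\perp$. Under $f$, the component $z_2$ has law $f_2=\cN(-t\xi_2,I-\xi_2\xi_2^\top)$. Given $z_2$, the component $z_1$ is normal with identity covariance and mean
\[
m(z_2)=g-\frac{\langle\xi_2,z_2+t\xi_2\rangle}{1-\rho_2}\,\xi_1 .
\]
Hence $\varphi^*=\langle z_1,m\rangle-\frac12|m|^2+\log(f_2/q_2)$, where $q_2$ is the marginal of $q$. It follows that $\E_f\varphi^*=\frac12|g|^2+\Gamma$.

Under $\cN_\eta$, the law of $z_2$ and its covariance with $z_1$ are the same as under $f$. The mean of $z_1$ is $\eta-t\xi_1$ instead of $g$. Since $\varphi^*$ is affine in $z_1$ and $\E m=g$,
\[
\E_{\cN_\eta}\varphi^*=\E_f\varphi^*+\langle\eta-t\xi_1-g,\,g\rangle=\langle\eta,g\rangle-B .
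\]
\qed

\section{Maxima of Reversible Particle Systems}\label{sec:particles}

Fix $d>0$ and a law $\mu$ with finite support in $[-d,d]$ such that
\begin{equation}\label{eq:mu}
\mu(d)>0,\qquad \mu(-\delta)=e^\delta\mu(\delta)\quad\text{for all }\delta .
\end{equation}
If $\Delta\sim\mu$, then $\E e^\Delta=1$ and $\E\Delta<0$. Put $v=\E\Delta^2$. In this section the constants $K,c$ are absolute.

\begin{definition}
A {\em $\mu$-system} consists of a random, at most countable family of real heights $(h_i)$ and a random probability law $\nu$ for increments $(\Delta_i)$. Every marginal of $\nu$ equals $\mu$. The count $N(u)=\#\{i:h_i>u\}$ has finite mean $\lambda(u)$, and the following hold.
\begin{description}
\item[(S1)] For each $L\ge1$, let $(h_i')$ be obtained by adding to $(h_i)$ a sum of $L$ conditionally independent samples from $\nu$. Then the point processes $\{(h_i,h_i')\}$ and $\{(h_i',h_i)\}$ have the same law.
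\item[(S2)] Almost surely, $\nu[e^{\Delta_i+\Delta_j}]\ge1$ for all $i\ne j$.
\end{description}
\end{definition}

Let $\Lambda$ be the intensity measure of the heights. Apply (S1) with $L=1$ to the increment $d$. By \eqref{eq:mu}, this gives $\Lambda(E+d)=e^{-d}\Lambda(E)$ for Borel sets $E$. So $e^h\Lambda(dh)$ is $d$-periodic. If $\alpha d$ denotes its mass over one period, then
\begin{equation}\label{eq:lam}
\alpha e^{-u-d}\le\lambda(u)\le\alpha e^{-u+d}.
\end{equation}
We may assume $\alpha>0$. Translating all heights multiplies $\alpha$ by a constant.

\subsection{Comparison With a Poisson Process}

For $w:\mathbb R\to[0,1)$, write $G(w)=\prod_i(1-w(h_i))$. Let $G_i$ and $G_{ij}$ be the same product with the indicated factors omitted. Call $w$ a {\em $\beta$-profile} if it is increasing and $C^2$, and
\[
w'\le\beta w,\qquad |w''|\le\beta^2w,\qquad \int w(h)e^{-h}dh=1 .
\]
By \eqref{eq:lam} and integration by parts, $\E\sum_iw(h_i)\le\alpha e^d$.

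\begin{lemma}\label{lem:stein}
Let $1\le\beta\le1/d$. Let $w_0,w_1$ be $\beta$-profiles such that $w_0-w_1$ changes sign once, from negative to positive. Put
\[
f(h)=\int_h^\infty e^{h-s}(w_0-w_1)(s)\,ds,\qquad
\bar f(h)=\sup_{|s-h|\le d}\big(\beta^2f+\beta|f'|+|f''|\big)(s).
\]
Then $\E G(w_1)\le\E G(w_0)+Kd\;\E\sum_i\bar f(h_i)$.
\end{lemma}

{\em Proof.} Assume the last expectation is finite. The sign condition and the common normalization give $f\ge0$. Also $f-f'=w_0-w_1$. For $w=(1-s)w_0+sw_1$,
\begin{equation}\label{eq:ds}
\frac{\partial}{\partial s}\E G(w)=\E\sum_i(f-f')(h_i)\,G_i .
\end{equation}

Draw $\Delta$ from $\nu$ and set
\[
F_i(\tau)=f(h_i+\tau\Delta_i)\prod_{j\ne i}\big(1-w(h_j+\tau\Delta_j)\big),\qquad0\le\tau\le1 .
\]
The integrable variable $\sum_i\Delta_i[F_i(0)+F_i(1)]$ changes sign when $h$ and $h'=h+\Delta$ are exchanged. By (S1) its mean is zero. We expand
\[
F_i(0)+F_i(1)=2F_i(0)+F_i'(0)+\int_0^1(1-\tau)F_i''(\tau)\,d\tau
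\]
and average over $\nu$ term by term.

{\em First term.} Since $\E e^\Delta=1$, we have $2\nu[\Delta_i]=-v+O(dv)$.

{\em Second term.} We have
\[
\nu[\Delta_iF_i'(0)]=vf'(h_i)G_i-f(h_i)\sum_{j\ne i}w'(h_j)\,G_{ij}\,\nu[\Delta_i\Delta_j].
\]
Condition (S2) says that $\nu[(e^{\Delta_i}-1)(e^{\Delta_j}-1)]\ge0$. Since $\nu|\Delta_i\Delta_j|\le v$, it follows that $\nu[\Delta_i\Delta_j]\ge-Kdv$. Moreover $\sum_{j\ne i}w(h_j)G_{ij}\le1$, because this sum is the probability of exactly one success in independent trials. So the second term is at most $vf'(h_i)G_i+Kdv\beta f(h_i)$.

{\em Remainder.} Let $p_j=w(h_j-d)$. Because $\beta d\le1$,
\[
p_j\le w(h_j+\tau\Delta_j)\le e^2p_j .
\]
Consider independent trials, indexed by $j\ne i$, with success probabilities $p_j$. Let $\pi_j$ be the probability that only $j$ succeeds, and $\pi_{jk}$ the probability that only $j$ and $k$ succeed. The first two $\tau$-derivatives of the product in $F_i$ are bounded in absolute value by
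\[
K\beta\sum_j\pi_j|\Delta_j|\qquad\text{and}\qquad
K\beta^2\Big(\sum_j\pi_j\Delta_j^2+\sum_{j<k}\pi_{jk}|\Delta_j\Delta_k|\Big).
\]
The weights $\pi$ do not depend on $\Delta$, and their sum is at most one. Hence $\nu|\Delta_iF_i''(\tau)|\le Kdv\bar f(h_i)$.

Adding the three terms gives
\[
0\le v\,\E\sum_i(f'-f)(h_i)G_i+Kdv\,\E\sum_i\bar f(h_i).
\]
Divide by $v$ and integrate \eqref{eq:ds} over $s\in[0,1]$. \qed

\begin{proposition}\label{prop:poisson}
If $d\le1/8$, then for every $u$
\[
\Pr\{N(u)=0\}\ge e^{-\lambda(u)}-Kd\log(1/d)\,\lambda(u).
\]
\end{proposition}

{\em Proof.} Translate so that $u=0$. For $\beta\ge2$ and $0<z\le1$, let
\[
w_{\beta,z}(h)=\frac z{1+e^{-\beta(h-b_\beta-\log z)}},\qquad
b_\beta=\log\frac{\pi/\beta}{\sin(\pi/\beta)}=O(\beta^{-2}).
\]
This is a $\beta$-profile. Comparing $\Lambda$ with $\alpha e^{-h}dh$ on intervals of length $d$ gives
\begin{equation}\label{eq:env}
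\E\sum_ie^{-\beta|h_i|}\le\frac{K\alpha}\beta\quad(2\le\beta\le1/d),\qquad
\E\sum_iz\min\{1,e^{2(h_i-\log z)}\}\le K\alpha .
\end{equation}

{\em Step 1: smoothing.} Let $\beta_0$ be the power of two in $(1/(2d),1/d]$. We have $|\one\{h>0\}-w_{\beta_0,1}(h)|\le Ke^{-\beta_0|h|}$. Hence
\[
\Pr\{N(0)=0\}\ge\E G(w_{\beta_0,1})-Kd\alpha .
\]

{\em Step 2: widening.} For $4\le\beta\le\beta_0$, apply Lemma~\ref{lem:stein} to $w_0=w_{\beta,1}$ and $w_1=w_{\beta/2,1}$. Their log-odds differ by an increasing affine function, so the sign condition holds. Also
\[
|w_0-w_1|+\beta^{-1}|w_0'-w_1'|\le Ke^{-\beta|h|/2}.
\]
For $h<0$ write $f(h)=-\int_{-\infty}^he^{h-s}(w_0-w_1)(s)ds$. On both half-lines we get $f\le K\beta^{-1}e^{-\beta|h|/2}$, and hence $\bar f\le K\beta e^{-\beta|h|/2}$. By \eqref{eq:env}, each halving of $\beta$ increases $\E G$ by at most $Kd\alpha$.

{\em Step 3: thinning.} Apply the lemma to $w_0=w_{2,z}$ and $w_1=w_{2,z/2}$. Their ratio increases from $\frac12$ to $2$. By scaling from the case $z=1$,
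\[
\bar f(h)\le Kz\min\{1,e^{2(h-\log z)}\}.
\]
So each halving of $z$ also increases $\E G$ by at most $Kd\alpha$.

After $O(\log(1/d))$ halvings we reach $w=w_{2,z}$ with $z\le d$. Jensen's inequality then gives
\[
\E G(w)\ge\exp\Big\{-\frac{\E\sum_iw(h_i)}{1-z}\Big\}\ge e^{-\alpha}-Kd\alpha .
\]
By \eqref{eq:lam}, $\alpha=(1+O(d))\lambda(0)$, and the claim follows. \qed

\subsection{Integrated Bounds}

\begin{proposition}\label{prop:int}
Every $\mu$-system satisfies
\begin{equation}\label{eq:int}
\int e^u\big[\Pr\{N(u)\ge1\}-\Psi_z(\lambda(u))\big]du\le0
\end{equation}
(the value $-\infty$ is allowed) in each of the following cases.

(i) $\Psi=\Psi_\MC$, and $z>1$ is a suitable constant depending only on $\mu$.

(ii) $\Psi=\Psi_\RC$, $d\le d_0$, and $z=1-Kd\log^2(1/d)\ge\frac12$.
\end{proposition}

{\em Proof.} Translate so that $\alpha=1$.

(i) Consider any coupling $(\Delta_1,\Delta_2)$ of $\mu$ with itself such that $\E e^{\Delta_1+\Delta_2}\ge1$. We claim that the convex hull of its support meets the open positive quadrant. Otherwise, after possibly exchanging the indices, $\Delta_1+r\Delta_2\le0$ almost surely for some $r\in[0,1]$. Each value of $r$ is impossible:
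\begin{itemize}
\item $r=0$ contradicts $\mu(d)>0$.
\item $0<r<1$ gives $\E e^{\Delta_1+\Delta_2}\le\E e^{(1-r)\Delta_2}<1$.
\item $r=1$ forces $\Delta_1+\Delta_2=0$, which contradicts $\E\Delta<0$.
\end{itemize}
So for every large $L$, both coordinates of a sum of $L$ independent copies exceed $2d+2$ with positive probability. The couplings form a compact set, and supports can only grow under small perturbations. Hence one $L$ and one lower bound $\theta>0$ on this probability serve for all of them.

By \eqref{eq:lam}, $\lambda(-d-\log2)\ge2$. Group the particles above $-d-\log 2$ into disjoint pairs, leaving at most one unpaired. The mean number of pairs is at least $\frac12$. By (S2), after $L$ steps each pair lies above $d+1$ with probability at least $\theta$. By (S1), for $d\le u\le d+1$,
\[
\lambda(u)-\Pr\{N(u)\ge1\}=\E(N(u)-1)_+\ge\theta/2 .
\]
On this interval $\lambda(u)\le1$. At all other $u$ we use $\Pr\{N\ge1\}\le\min\{1,\lambda\}$. Thus the left side of \eqref{eq:int} at $z=1$ is at most $-\theta e^d/2$. Passing to $z>1$ adds at most $(z-1)e^d$, by \eqref{eq:lam}. Take $z=1+\theta/2$.

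(ii) Let $\theta=Kd\log(1/d)$. Proposition~\ref{prop:poisson} and the bound $\Pr\{N\ge1\}\le\min\{1,\lambda\}$ give
\[
\Pr\{N(u)\ge1\}-(1-e^{-\lambda})\le\min\{\lambda^2,\theta\lambda,e^{-\lambda}\},\qquad\lambda=\lambda(u).
\]
By \eqref{eq:lam}, the integral of the right side against $e^udu$ is at most $K\theta\log(1/\theta)$. On the other hand,
\[
\Psi_z(\lambda)-\Psi_1(\lambda)=\int_0^\lambda(e^{-zs}-e^{-s})\,ds\ge c(1-z)\one\{\lambda\ge1\},
\]
and the integral of this against $e^udu$ is at least $c(1-z)$. The stated choice of $z$ makes the second quantity the larger. \qed

\section{Achievability}\label{sec:ach}

We prove the lower bounds in Theorem~\ref{thm:bench}. The passage to maximum error uses the following lemma, proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:exp}
Assume (B1). Let $P_\bX$ be supported on $(\cX^*)^n$ with $M\max_\bx P_\bX(\bx)\le e^{-cn}$. Draw $M$ independent codewords from $P_\bX$ and use ML decoding with uniform tie-breaking. Suppose that for some fixed $j$, the ensemble error probability given any transmitted word is at most $\epsilon-n^{-j}$. Then $M^*_{\max}(n,\epsilon)\ge(1-o(1))M$.
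\end{lemma}

{\bf Random coding scheme.} Fix $\delta>0$. For $\eta\in\cR$, let $P_\eta$ be the distribution on $\cX^*$ whose output distribution is $Q_\eta=Q(1+\eta/\sqrt n)$. For bounded $\eta$ it exists when $n$ is large. Let
\[
\pi^*=\cN\big(g+t\xi_1,\ \xi_1\xi_1^\top/(1-\rho_2)\big),
\]
and let $\pi$ be $\pi^*$ conditioned on a ball of probability at least $e^{-\delta/2}$. Take $P_\bX$ to be the mixture $\int P_\eta^n\,\pi(d\eta)$ conditioned on being $R$-central. Here $R$ is so large that this event has probability at least $e^{-\delta/2}$.

{\bf Pairwise error probability.} Fix $\by$. Let $\tilde\E$ denote expectation under the posterior law of $\bX$ given $\by$ when the prior is $P_\eta^n$. Then
\begin{equation}\label{eq:tilt}
P_\eta^n\{S\ge s\}=\frac{Q_\eta^n(\by)}{Q^n(\by)}\,\tilde\E\big[e^{-S}\one\{S\ge s\}\big].
\end{equation}
The first factor is at most $e^{\langle\eta,Z\rangle}$. If $\hat Q\ge Q/2$, the Berry--Esseen theorem bounds the second by $K\omega_ne^{-s}$. Hence
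\begin{equation}\label{eq:crude}
\Pi\le K\omega_ne^{-S+K|Z|}\qquad\text{when }\hat Q\ge Q/2 .
\end{equation}

For bounded $Z$, the first factor in \eqref{eq:tilt} is $\exp\{\langle\eta,Z\rangle-|\eta|^2/2+o(1)\}$. The posterior mean of $S$ is $nC+\sqrt{nV}\langle Z-\eta,\xi\rangle+O(1)$, and its variance is $nV(1-\rho)+o(n)$. The second half of (B3) allows us to apply the nonlattice local limit theorem, as in Appendix~\ref{app:edge}. For $|s-a_n|\le\log^2n$, it shows that \eqref{eq:tilt} equals
\[
(1+o(1))\,\frac{e^{-s+\langle\eta,Z\rangle-|\eta|^2/2}}{\sqrt{nV(1-\rho)}}\,
\phi\Big(\frac{t+\langle Z-\eta,\xi\rangle}{\sqrt{1-\rho}}\Big)
=(1+o(1))\,\omega_ne^{-s}\frac{f_\eta(Z)}{q(Z)},
\]
where $f_\eta$ is the density of $\cN(\eta-t\xi,I-\xi\xi^\top)$. Now $\int f_\eta\,\pi^*(d\eta)$ is the density $f$ of Lemma~\ref{lem:equal}. Therefore, for bounded $Z$ and $|S-a_n|\le\log^2n$,
\begin{equation}\label{eq:fine}
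\Pi\le\omega_n\exp\{-S+\varphi^*(Z)+2\delta\}.
\end{equation}

{\bf Error probability.} Use \eqref{eq:fine} on a large ball and \eqref{eq:crude} outside it. This gives a continuous function $\varphi$ of linear growth such that
\[
\Pi\le\omega_ne^{-S+\varphi(Z)}\quad\text{when }|S-a_n|\le\log^2n\text{ and }\hat Q\ge Q/2 .
\]
If the ball is large enough, then $\E_{\cN_\eta}\varphi\le\E_{\cN_\eta}\varphi^*+3\delta$ for all $|\eta|\le R$.

Let $\log(M\omega_n)=a_n+r$ with $r$ fixed, and let $U=U_\Psi$. For $R$-central $\bx$, the event $|Z|+|U|>\log^{3/2}n$ has probability $o(1/n)$. Outside it, consider the three ranges of $S$:
\begin{itemize}
\item If $S>a_n+\log^2n$, then $\log(M\Pi)+U<0$ by \eqref{eq:crude}.
\item If $S<a_n-\log^2n$, then $S-\varphi(Z)-U\le a_n+r$.
\item Otherwise $\log(M\Pi)\le a_n+r-S+\varphi(Z)$.
\end{itemize}
Lemmas~\ref{lem:edge} and \ref{lem:equal} now give, uniformly over the support of $P_\bX$,
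\begin{align}
1-\E[\Psi'(M\Pi)\,|\,\bx]&\le\Pr\{S-\varphi(Z)-U\le a_n+r\,|\,\bx\}+o(1/n)\nonumber\\
&\le\epsilon+\omega_n\,[\,r+\E U-B+3\delta+o(1)\,].\label{eq:ach}
\end{align}
Take $r=B-\E U-4\delta$ and apply \eqref{eq:slower}. Since $\delta$ is arbitrary, this proves the lower bounds on $M_\MC$ and $M_\RC$.

For maximum error, round $M$ to an integer. Given $\bx$, the ensemble error probability is at most
\[
1-\E(1-\Pi)^M\le1-\E e^{-M\Pi}+1/M .
\]
By \eqref{eq:ach}, this is below $\epsilon-1/n$ for large $n$. Also $\max P_\bX\le e^{-nH(P)+o(n)}$, and $H(P)>C$ because $\rho<1$. Lemma~\ref{lem:exp} gives the lower bound on $M^*_{\max}$. \qed

\section{Converse}\label{sec:conv}

\subsection{Upper Bounds on the Benchmarks}\label{sec:upper}

We first complete the proof of Theorem~\ref{thm:bench}. Choose any real numbers $u_\by$. In \eqref{eq:s}, bound $\Psi$ by its tangent at $\lambda=e^{u_\by-u}$. Since $\int_0^\infty(\Psi-\lambda\Psi')\lambda^{-2}d\lambda=1$, we obtain
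\begin{equation}\label{eq:dual}
s_\Psi(P_\bX,M)\le\max_\bx\Pr\{\log W^n(\bY|\bx)-u_\bY>\mathsf E+U_\Psi\,|\,\bx\}+\frac1M\sum_\by e^{u_\by},
\end{equation}
where $\mathsf E$ is an independent exponential variable of mean one.

Fix $\delta>0$ and $r$, and let $\log(M\omega_n)=a_n+r$. Take
\[
e^{u_\by}=M\omega_n\big[Q^n(\by)\,e^{\min\{\varphi^*(Z),R'\}}+\delta\,Q_1(\by)\big],
\]
where $Q_1$ is the distribution constructed in Appendix~\ref{app:far}. The last term of \eqref{eq:dual} is then at most $\omega_n(1+\delta+o(1))$.

Appendix~\ref{app:far} shows that, if $R$ is large enough, every $\bx$ that is not $R$-central satisfies
\begin{equation}\label{eq:far}
\Pr\{\log W^n(\bY|\bx)-u_\bY>\mathsf E+U_\Psi\,|\,\bx\}\le1-\epsilon-\omega_n[\,r+1+\E U_\Psi-B-\delta+o(1)\,].
\end{equation}
This $R$ does not depend on $R'$. Choose $R'$ so that the truncation lowers $\E_{\cN_\eta}\varphi^*$ by at most $\delta$ for $|\eta|\le R$. Lemmas~\ref{lem:edge} and \ref{lem:equal} then give \eqref{eq:far} for $R$-central $\bx$ as well. Hence $s_\Psi<1-\epsilon$ for large $n$ when $r>B-\E U_\Psi+2\delta$. \qed

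\subsection{From Codes to Particle Systems}

From now on we assume only (B1) and (B2). Let $\mu$ be the law of $D(X)-D(X')$, where $X$ and $X'$ are independent and follow the posterior laws given $y_0$ and $y_1$ under $P\times W$. Bayes' rule gives \eqref{eq:mu}.

Let $x_+$ and $x_-$ maximize and minimize $D$ on $\mathcal B$. The {\em elementary move} on a joint type replaces one pair $(x_+,y_0)$ by $(x_+,y_1)$ and one pair $(x_-,y_1)$ by $(x_-,y_0)$. It preserves both marginals and raises $\log W^n$ by $d$. If $n_{xy}$ are the joint counts, it multiplies the number of $\by$ that have this joint type with a given $\bx$ by
\begin{equation}\label{eq:move}
\frac{n_{x_+y_0}\,n_{x_-y_1}}{(n_{x_+y_1}+1)(n_{x_-y_0}+1)} .
\end{equation}

Call $(\bx,\by)$ {\em typical} if $W^n(\by|\bx)>0$ and $|n_{xy}-nP(x)W(y|x)|\le n^{5/6}$ for all $x,y$. Call a typical pair {\em marginal} if one of these deviations exceeds $n^{5/6}/2$. For typical pairs, \eqref{eq:move} equals $e^{-d}(1+o(1))$.

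Fix a code and an output type class $\cT$, and let $\bY$ be uniform on $\cT$. Let $N_\cT(u)$ count the codewords that are typical with $\bY$ and have loglikelihood above $u$. Put $\lambda_\cT(u)=\E N_\cT(u)$ and
\[
\theta_\cT=|\cY|^{-n}+\E\sum_mW^n(\bY|\bx_m)\,\one\{(\bx_m,\bY)\text{ is marginal}\}.
\]
Let $u_\cT$ be the smallest $u\ge\log(n\theta_\cT)$ with $\lambda_\cT(u)\le1$.

\begin{lemma}\label{lem:limit}
Let $(\Psi,z)$ be as in Proposition~\ref{prop:int}. Uniformly over codes and type classes,
\[
\int e^u\big[\Pr\{N_\cT(u)\ge1\}-\Psi_z(\lambda_\cT(u))\big]du\le o(1)\,e^{u_\cT}.
\]
\end{lemma}

{\em Proof.} It suffices to show that every sequence of codes and classes has a subsequence along which the claim holds. We may assume that typical pairs exist. Then $y_0$ and $y_1$ each occur at least $cn$ times in $\bY$. Give each codeword that is typical with $\bY$ the height $h_m=\log W^n(\bY|\bx_m)-u_\cT$, and put $\lambda_n(u)=\lambda_\cT(u_\cT+u)$.

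{\em Step 1: intensities.} The mean number of marginal codewords of height above $u$ is at most $e^{-u}/n$. Apply the elementary move and its inverse to the other joint types. This gives, uniformly in $u$,
\[
\lambda_n(u\pm d)\le e^{\mp d}(1+o(1))\lambda_n(u)+e^{-(u\pm d)}/n .
\]
Since $\lambda_n(0)\le1$, it follows that
\begin{equation}\label{eq:tight}
\limsup_n\lambda_n(u)\le e^{-u+d}\quad(u\in\mathbb R),\qquad\lambda_n(u)\le Ke^{-3u/4}\quad(u\ge0).
\end{equation}

{\em Step 2: dynamics.} Choose uniformly one position of $\bY$ that carries $y_0$ and one that carries $y_1$, and exchange the two symbols. This defines a stationary reversible chain $\bY_0,\bY_1,\dots$ on $\cT$.

Call a step {\em regular} for codeword $m$ if its letters $x,x'$ at these two positions lie in $\mathcal B$. In that case put $\Delta_m=D(x)-D(x')$, which is the change in its loglikelihood. Otherwise put $\Delta_m=0$. For a typical codeword, a step is regular with probability $1-o(1)$, and the law of $\Delta_m$ is within $o(1)$ of $\mu$ in total variation.

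Fix $L$ and $R$. Use \eqref{eq:tight}, the bound on marginal codewords, and a union bound running forward and backward in time. These show that the following holds with probability $1-o(1)$:
\begin{itemize}
\item[$(*)$] Every codeword whose height is at least $-R$ at some time in $\{0,\dots,L\}$ is typical at all these times, and all $L$ steps are regular for it.
\end{itemize}

{\em Step 3: positivity.} Let $J_{mm'}(\by)$ be the mean of $e^{\Delta_m+\Delta_{m'}}$ for one step from $\by$. Each step changes $J_{mm'}$ by $O(1/n)$. Fix $R,\delta>0$. Let $E$ be the event that two codewords of height at least $-R$ have $J_{mm'}\le1-\delta$. We show that $\Pr(E)\to0$.

By stationarity we may evaluate $E$ at time $L$. On $(*)$, the two codewords had heights at least $-R-Ld$ at time $0$, and $J_{mm'}(\bY_0)\le1-3\delta/4$. For any pair with this last property, the exponential of its total increment over $L$ steps has conditional mean at most $(1-\delta/2)^L$. By Markov's inequality and a union bound,
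\[
\Pr\{E\cap(*)\,|\,\bY_0\}\le e^{2R}(1-\delta/2)^L\,H^2,\qquad H=\sum_me^{h_m}\one\{h_m\ge-R-Ld\},
\]
where the heights in $H$ are taken at time $0$. By \eqref{eq:tight}, some height exceeds $L$ with probability at most $Ke^{-3L/4}$. The heights not exceeding $L$ contribute at most $K(L+R)$ to $\E H$ when $n$ is large. Hence
\[
\limsup_n\Pr(E)\le Ke^{-3L/4}+\frac{K(L+R)}{L^2}+e^{2R}L^4(1-\delta/2)^L .
\]
Now let $L\to\infty$.

{\em Step 4: the limit.} List the heights in decreasing order, and pad the list with entries $-\infty$ having zero increments. Let $\nu_n$ be the conditional law, given $\bY_0$, of the corresponding sequence of increments. The list and $\nu_n$ take values in a compact metrizable space, so they converge jointly in law along a subsequence.

Discard the entries $-\infty$ in the limit. By \eqref{eq:tight}, no height is $+\infty$. By Fatou's lemma, the limiting mean count satisfies $\lambda(u)\le\liminf\lambda_n(u)<\infty$. The marginals of the limit $\nu$ equal $\mu$, and Step~3 gives (S2).

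The positions used in $L$ steps are within $O(L^2/n)$, in total variation, of independent uniform choices from the initial positions of $y_0$ and $y_1$. So $L$ steps converge to $L$ independent samples from $\nu$. Reversibility of the chain and $(*)$ then give (S1). Thus the limit is a $\mu$-system.

Finally, after the shift by $u_\cT$, the integrand in the lemma is at most $Ke^u\min\{1,\lambda_n(u)^2\}$. By \eqref{eq:tight} it has an integrable majorant. For almost every $u$, its upper limit is at most the integrand of \eqref{eq:int}, because $\Psi_z$ is nondecreasing. The reverse Fatou lemma and Proposition~\ref{prop:int} complete the proof. \qed

\subsection{Converse for General Codes}

To absorb the error terms we use the quantity
\[
\sigma(P_\bX,M)=\frac1M\sum_\by\int e^u\one\{\lambda_\by(u)\ge1\}\,du .
\]
Let $0<z'<z$, with $z'\ge1$ in the case $\Psi=\Psi_\MC$. Then $\Psi_{z'}-\Psi_z\ge c\,\one\{\lambda\ge1\}$, so
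\begin{equation}\label{eq:slope}
s_\Psi(P_\bX,z'M)\ge s_\Psi(P_\bX,zM)+c\,\sigma(P_\bX,M).
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $\log M=nC+O(\sqrt n)$. Let $P_\bX$ be permutation-invariant and give probability at least $n^{-j}$ to a type $P'$ with $nI(P';W)=nC+O(\sqrt n)$. Then $\sigma(P_\bX,M)\ge n^{-K}$.
\end{lemma}

{\em Proof.} By \eqref{eq:growth}, $P'\to P$. Start from the most likely joint type given an input of type $P'$. Its counts are within $O(1)$ of $nP'\times W$. If $\cT$ is its output class, then $\log(|\cT|W^n)=nI(P';W)+O(\log n)$.

Put $j'=j+|\cX||\cY|+1$. Applying the elementary move or its inverse $O(\sqrt n)$ times, we reach a joint type with $|\cT|W^n/M\asymp n^{-j'}$. By \eqref{eq:move}, each move changes the probability of the joint type by a factor $1+O(n^{-1/2})$. So the final joint type has probability at least $cn^{1-j'}$ under $P_\bX\times W^n$.

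This probability equals $|\cT|W^n/M$ times the contribution of that joint type to $\lambda_\by(u)$, for $\by\in\cT$ and $u<\log W^n$. The contribution is therefore at least $cn\ge1$. Hence $\sigma\ge|\cT|W^n/M$. \qed

{\em Proof of Theorem~\ref{thm:conv}.} Take an optimal code, of volume $M=M^*_\avg$. We may assume that the encoder is deterministic and the decoder is ML. By \cite{Strassen}, $\log M=nC+O(\sqrt n)$. Let $P_\bX$ be the empirical distribution of the codewords, averaged over all coordinate permutations. Then $\lambda_\cT\le\lambda_\by$ for $\by\in\cT$.

The codewords of a type $P'$ contribute at most
\[
e^{-\sqrt n}+P_\bX(P')\,\Pr\Big\{\log\frac{W^n(\bY|\bx)}{(P'W)^n(\bY)}>\log M-\sqrt n\ \Big|\ \bx\Big\}
\]
to $P_c$, where $\bx$ is any word of type $P'$. The logarithm is a sum of independent terms of size $O(\log n)$, with mean $nI(P';W)$ and variance $O(n)$. This has two consequences.

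First, since $P_c\ge1-\epsilon$, Chebyshev's inequality shows that $P_\bX$ satisfies the hypothesis of Lemma~\ref{lem:sigma}.

Second, by \eqref{eq:growth} and Hoeffding's inequality, the codewords with $\|P'-P\|_\infty>n^{-1/5}$ contribute at most $e^{-n^c}$. Remove them when defining $N_\cT$ and $\theta_\cT$. Each remaining codeword produces an atypical or marginal pair with probability at most $e^{-n^c}$. In particular,
\[
\frac1M\sum_\cT|\cT|\,n\theta_\cT\le e^{-n^c}.
\]

By the definition of $u_\cT$, we have $e^{u_\cT}\le n\theta_\cT+\int e^u\one\{\lambda_\cT(u)\ge1\}du$. Multiply the inequality of Lemma~\ref{lem:limit} by $|\cT|/M$, sum over $\cT$, and use \eqref{eq:Pc}. This gives
\[
1-\epsilon\le P_c\le s_\Psi(P_\bX,zM)+o(1)\,\sigma(P_\bX,M)+e^{-n^c}.
\]
Let $z'=\sqrt z$ in case (i) of Proposition~\ref{prop:int}, and $z'=z^2$ in case (ii). By \eqref{eq:slope} and Lemma~\ref{lem:sigma}, the right side is at most $s_\Psi(P_\bX,z'M)$ for large $n$. Therefore $z'M\le M_\Psi$, which proves both parts. \qed

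{\em Proof of Theorem~\ref{thm:bsc}.} The upper bounds are Theorem~\ref{thm:conv}. For the lower bound let $P_\bX$ be uniform. Theorem~\ref{thm:conv} is not needed to locate $M_\RC$: we have $\lfloor M_\RC\rfloor\le M^*_\avg$, and \eqref{eq:slower} with $\Pi\le e^{-S}$ gives the matching bound, so $\log M_\RC=nC+O(\sqrt n)$. Fix $\delta>0$ and take $M=\lfloor e^{-\delta}M_\RC\rfloor$. By \eqref{eq:slope} and Lemma~\ref{lem:sigma}, the ensemble error probability is at most $\epsilon-n^{-K}$. By symmetry it does not depend on the transmitted word. Now apply Lemma~\ref{lem:exp} and let $\delta\to0$. \qed

\section{Conclusion}\label{sec:end}

For the channels considered here, the meta-converse is never tight in the constant term, however its auxiliary distribution is chosen. When two outputs carry nearly the same information about the input, almost all of the $\gamma$ nats that separate it from random coding are a loss in the converse.

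Whether random coding attains the constant term exactly remains open, in particular for the BSC. The only obstacle in our argument is the third-order remainder in Lemma~\ref{lem:stein}. It involves the joint moves of three or more codewords, whose sign is not controlled by the pairwise condition (S2). We have not computed the constants $K$, $d_0$ and $\kappa$. Channels that violate (B2), such as the Z channel, are outside the scope of Theorem~\ref{thm:conv}.

\appendix

\section{Proof of Lemma~\ref{lem:edge}}\label{app:edge}

It suffices to treat sequences along which $\eta$ converges. Each letter of $\cX^*$ occurs at least $cn$ times in $\bx$. By the first half of (B3), the characteristic function of $S$ is exponentially small on compact sets not containing zero. Near zero it has the usual expansion and Gaussian bound. These are the facts used in the proof of Esseen's theorem \cite[Sec.~XVI.4]{Feller}. With $\varsigma^2=\mathrm{Var}\,S$, that proof gives, uniformly in $x$,
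\[
\Pr\{S\le\E S+\varsigma x\}=\Phi(x)+\frac{T(1-x^2)\phi(x)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).
\]
Here $\E S=nC-b$, where $b\ge0$ is bounded and vanishes if $k(\bx)=0$. By the definition of $g$, we have $-t\varsigma=-t\sqrt{nV}+\langle\eta,g\rangle+o(1)$. Hence
\begin{equation}\label{eq:quant}
\Pr\{S\le a_n\}=\epsilon+\omega_n[\,b-\langle\eta,g\rangle+o(1)\,].
\end{equation}

The pair $(Z,(S-nC)/\sqrt{nV})$ converges to a normal pair. Its means are $\eta$ and $0$, its covariances are $I-\Sigma$ and $1$, and its cross-covariance is $\xi$. Given that the second component equals $-t$, the first has law $\cN_\eta$.

The above bounds on the characteristic function persist when a factor $e^{i\langle\vartheta,Z\rangle}$ with fixed $\vartheta$ is inserted. Indeed, this changes the phase of each summand by $O(n^{-1/2})$. Apply Fourier inversion to test functions of $S$ with compactly supported transform, as in the local limit theorem \cite{Stone}. We obtain the vague convergence
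\[
\omega_n^{-1}\Pr\{S-a_n\in ds,\ Z\in dz\}\ \longrightarrow\ ds\,\cN_\eta(dz).
\]

To control the tails, split the coordinates into two halves of nearly equal type. If $|Z|\ge r$, then one half contributes at least $r/2$ to $Z$ in norm. Apply Hoeffding's inequality to that half and the Berry--Esseen theorem to the other. Uniformly in $s$, this gives
\[
\Pr\{|S-s|\le1,\ |Z|\ge r\}\le K\omega_ne^{-cr^2}.
\]
Therefore, for fixed $u$,
\[
\Pr\{S\le a_n+\varphi(Z)+u\}-\Pr\{S\le a_n\}=\omega_n[\E_{\cN_\eta}\varphi+u+o(1)],
\]
and the left side is at most $K\omega_n(1+|u|)$ in absolute value. Average over $u=U$ by dominated convergence, and add \eqref{eq:quant}. \qed

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

Condition on the first codeword being $\bx$, and let $E=\{\by:M\Pi(\bx,\by)\le n^{j+1}\}$. Let $\tilde e$ be the error probability of this message, for the given codebook, when all outputs outside $E$ are counted as errors.

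Given $\by$, the ensemble success probability is the average of $(1-s)^{M-1}$ over an interval of $s$ ending at $\Pi$. It is therefore at most $1/(M\Pi)$. Hence $\E\tilde e\le\epsilon-n^{-j}+n^{-j-1}$.

Deleting another codeword $\bX'$ changes $\tilde e$ by at most
\[
r(\bX')=W^n\big(\{\by\in E:W^n(\by|\bX')\ge W^n(\by|\bx)\}\,\big|\,\bx\big).
\]
The Efron--Stein inequality gives $\mathrm{Var}\,\tilde e\le M\,\E r^2$. By the definition of $E$, we have $M\,\E r\le n^{j+1}$.

The rows indexed by $\cX^*$ are distinct. So the Bhattacharyya bound gives $r\le e^{-c\log^2n}$ unless $\bX'$ is within Hamming distance $\log^2n$ of $\bx$. That ball contains $e^{o(n)}$ words. Thus
\[
\mathrm{Var}\,\tilde e\le n^{j+1}e^{-c\log^2n}+e^{-cn+o(n)} .
\]
By Chebyshev's inequality, each message has error probability above $\epsilon$ with probability $o(1)$. So some codebook has only $o(M)$ such messages. Deleting them does not increase the error probabilities of the others. \qed

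\section{Proof of \eqref{eq:far} for Noncentral Words}\label{app:far}

We use a mixture over a net of output distributions, following Tomamichel and Tan \cite{TT}. Let $\eta'$ range over the points of a unit grid in $\cH$ for which $Q_{\eta'}=Q(1+\eta'/\sqrt n)\ge Q/2$. Choose a distribution $Q_1$ that satisfies
\[
Q_1\ge c\,e^{-|\eta'|}Q_{\eta'}^n,\qquad Q_1\ge c\,(n+1)^{-|\cX|}(P'W)^n
\]
for all these $\eta'$ and all input types $P'$.

Let $\bx$ have type $\hat P$, and fix a small $\delta_0>0$. If $\|\hat P-P\|\ge\delta_0$, use the second inequality with $P'=\hat P$. By \eqref{eq:growth} and Chebyshev's inequality, the probability in \eqref{eq:far} tends to zero.

Otherwise let $\eta=\eta(\bx)$ and $k=k(\bx)$, and let $\eta'$ be the grid point nearest to $\eta$. Consider
\[
S'=\log\frac{W^n(\bY|\bx)}{Q^n_{\eta'}(\bY)} .
\]
By \eqref{eq:growth},
\[
\E S'=nI(\hat P;W)+nD(\hat PW\|Q_{\eta'})\le nC-c(|\eta|^2+k)+K .
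\]
Its standard deviation $\varsigma$ equals $\sqrt{nV}+O(1+|\eta|+k/\sqrt n)$, and $\varsigma\asymp\sqrt n$ if $\delta_0$ is small.

The event in \eqref{eq:far} implies $S'>a_n+r-|\eta'|-K+U_\Psi$, where $K$ may now depend on $\delta$ and $r$. Hence it implies
\[
S'>\E S'-t\varsigma+c(|\eta|^2+k)-K+U_\Psi,
\]
after decreasing $c$ and increasing $K$. If $\bx$ is not $R$-central and $R\ge1$, then $|\eta|^2+k\ge R$. By the Berry--Esseen theorem, the probability of this event is at most $1-\epsilon-\omega_n(cR-K)$ for large $n$. Taking $R$ large proves \eqref{eq:far}. \qed

\begin{thebibliography}{99}
\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' {\em Trans. Third Prague Conf. Information Theory}, pp.~689--723, 1962.
\bibitem{PolyThesis} Y.~Polyanskiy, {\em Channel Coding: Non-Asymptotic Fundamental Limits}, Ph.D. thesis, Princeton University, 2010.
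\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' {\em IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' {\em IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1311.0181.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{YKE} R.~C. Yavas, V.~Kostina and M.~Effros, ``Third-order analysis of channel coding in the small-to-moderate deviations regime,'' {\em IEEE Trans. Inf. Theory}, vol.~70, 2024; arXiv:2203.01418.
\bibitem{KHLSS} Z.~Baghali Khanian, M.~Hayashi, D.~Leung, F.~Salek and G.~Smith, ``Joint source--channel coding over classical--quantum channels: Second-order asymptotics and logarithmic terms,'' arXiv:2612.47863.
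\bibitem{Taricco} G.~Taricco, ``Narrowing the fourth-order gap for the Gaussian channel under a maximal-power constraint,'' arXiv:2612.29212.
\bibitem{Honda} J.~Honda, ``Comprehensive analysis on exact asymptotics of random coding error probability,'' arXiv:1707.04401.
\bibitem{Talagrand} M.~Talagrand, {\em Mean Field Models for Spin Glasses}, vol.~II, Springer, 2011.
\bibitem{Stein} C.~Stein, {\em Approximate Computation of Expectations}, Institute of Mathematical Statistics, 1986.
\bibitem{Slepian} D.~Slepian, ``The one-sided barrier problem for Gaussian noise,'' {\em Bell Syst. Tech. J.}, vol.~41, 1962.
\bibitem{Liggett} T.~M. Liggett, ``Random invariant measures for Markov chains, and independent particle systems,'' {\em Z. Wahrsch. Verw. Gebiete}, vol.~45, 1978.
\bibitem{RA} A.~Ruzmaikina and M.~Aizenman, ``Characterization of invariant measures at the leading edge for competing particle systems,'' {\em Ann. Probab.}, vol.~33, 2005.
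\bibitem{AA} L.-P. Arguin and M.~Aizenman, ``On the structure of quasi-stationary competing particle systems,'' {\em Ann. Probab.}, vol.~37, 2009.
\bibitem{Mulgund} A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087.
\bibitem{Matthews} W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via nonsignaling codes,'' {\em IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{BF} S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,'' {\em IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1508.04095.
\bibitem{Feller} W.~Feller, {\em An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed., Wiley, 1971.
\bibitem{Stone} C.~Stone, ``On local and ratio limit theorems,'' {\em Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol.~II, 1967.
\end{thebibliography}

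\end{document}
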